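# A short proof of the classification of Fourier–Mukai partners of complex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bridgeland–Maciocia classification of Fourier–Mukai partners of minimal complex surfaces. It also covers non-minimal surfaces. All surfaces whose canonical bundle has infinite order are treated by one argument, without the classification of surfaces. The bielliptic case needs no canonical cover, and in the Enriques case division with remainder replaces Nikulin's lattice theory.

## 1. Introduction

Varieties are smooth, connected and projective over $\mathbb C$. We write $D(X)$ for the bounded derived category of coherent sheaves. Equivalences are exact and $\mathbb C$-linear.

Elliptic fibrations are always relatively minimal. For such a fibration $\pi\colon X\to C$ with general fibre $F$, let $\lambda$ be the greatest common divisor of the degrees $D\cdot F$ of divisors $D$ on $X$. Let $J(b)=J_{X/C}(b)$ be the relatively minimal model of the relative Picard scheme of degree $b$.

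**Theorem.** *Let $X$ be a surface, not necessarily minimal. Let $Y$ be a variety with $D(Y)\simeq D(X)$ and $Y\not\cong X$. Then one of the following holds.*

1. *The bundle $\omega_X$ has infinite order, and $Y\cong J_{X/C}(b)$ for an elliptic fibration $X\to C$ and an integer $b$ coprime to $\lambda$.*
2. *$X$ and $Y$ are both K3 surfaces or both abelian surfaces, and their transcendental lattices are Hodge isometric.*

In particular, Enriques and bielliptic surfaces have no non-trivial partners.

### Previous work

For minimal $X$ this is the theorem of Bridgeland and Maciocia [BM, Theorem 1.1, with Propositions 6.1 and 6.2]. It builds on work of Mukai [Mu] and Orlov [Or] on K3 and abelian surfaces, and of Bridgeland [Br] on elliptic surfaces. The proof runs through the Enriques classification. Its bielliptic case was revised in a 2019 erratum [BM, §7], following Potter [Po].

Kawamata [Ka] used the support of the kernel to reprove the general type case and to treat non-minimal surfaces. The latter argument relies on the classification and on [BM]. The textbook account is [Hu, Chapter 12]. Uehara [Ue] showed that an autoequivalence whose kernel has a three-dimensional dominant component of support gives rise to an elliptic fibration. Tochitani [To] recently treated bielliptic surfaces in all characteristics, along with their autoequivalence groups.

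### What is new

The statement is known. The contribution is the proof, which simplifies the known one in three places.

* **Canonical bundle of infinite order (§§3–4).** In [BM] and [Ka] there are separate arguments for surfaces of general type, ruled surfaces, the surface $\mathbb F_2$, properly elliptic surfaces, elliptic ruled surfaces and non-minimal surfaces. We use one observation instead: the supports of two orthogonal objects cannot have an isolated point of intersection. Kodaira dimension and the comparison of multiple fibres are not needed.
* **Bielliptic surfaces (§5).** The proof in [BM, §7] lifts the equivalence to abelian covers and studies push-forwards of divisor classes, using results of Serrano and Kani. We stay on $X$ and need only one divisibility, obtained by taking a determinant.
* **Enriques surfaces (§7).** Nikulin's theorems on extending isometries and on 2-elementary lattices are replaced by division with remainder.

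No lemma of [BM] is assumed. Steps taken from earlier proofs are credited and proved. Apart from textbook facts, we quote only the four items below, all of which are also inputs to [BM].

## 2. Quoted results

**(A) Kernels** ([Or], [Hu, Chapter 5]). Every equivalence $\Phi\colon D(Y)\to D(X)$ is the integral functor of an object $P\in D(Y\times X)$, unique up to isomorphism. Its two adjoints have kernels $P^\vee\otimes\omega_X[\dim X]$ and $P^\vee\otimes\omega_Y[\dim Y]$.

The class $\operatorname{ch}(P)\sqrt{\operatorname{td}_{Y\times X}}$ defines an isomorphism $\Phi^H\colon H^*(Y,\mathbb Q)\to H^*(X,\mathbb Q)$, compatibly with composition. It preserves the parity of degrees, the Mukai pairing, and each space $\bigoplus_{p-q=i}H^{p,q}$.

**(B) Elliptic fibrations.** A simple sheaf of positive rank on an elliptic curve is a stable bundle [Br, §3.2]. For coprime $a>0$ and $b$, the determinant identifies stable bundles of rank $a$ and degree $b$ with line bundles of degree $b$ [At].

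Let $X\to C$ be an elliptic fibration, with $a>0$ and $\gcd(b,a\lambda)=1$. There is an elliptic fibration $J(a,b)\to C$ which, over each smooth fibre of $X$, parametrises these stable bundles. It carries a universal sheaf, which defines an equivalence $\Psi\colon D(J(a,b))\to D(X)$ [Br, Theorem 1.2]. Thus every such bundle is $\Psi(\mathcal O_z)$ for some point $z$.

Elliptic fibrations that are birational over $C$ are isomorphic [BPV, III.8.4].

**(C) Canonical bundle of finite order** [BPV, V.5 and VI.1]. If $\omega_X$ is trivial, the surface $X$ is K3 or abelian, with Euler number $24$ or $0$ respectively. If $\omega_X$ has finite order $n>1$, then $X$ is Enriques or bielliptic, with Euler number $12$ or $0$ respectively.

A bielliptic surface has $q=1$, $p_g=0$ and $b_2=2$. It is a quotient $(A\times B)/G$ of a product of elliptic curves. The group $G=\langle g\rangle\times G'$ acts faithfully on both curves, and by translations on $A$. The element $g$ has order $n$ and fixes a point of $B$. The subgroup $G'$ acts on $B$ by translations. With $k=|G'|$,
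$$(n,k)\in\{(2,1),(3,1),(4,1),(6,1),(2,2),(4,2),(3,3)\}.$$

**(D) Enriques surfaces.** Let $X$ and $Y$ be Enriques surfaces, with K3 covers $\tilde X$ and $\tilde Y$. Denote both covering involutions by $\sigma$.

* The invariant part of $H^2(\tilde X,\mathbb Z)$ is of type $(1,1)$. It is the even unimodular lattice $M=U\oplus E_8(-1)$ with its form doubled, where $U$ is the hyperbolic plane [BPV, VIII.19.1].
* An equivalence $D(Y)\to D(X)$ lifts to an equivalence $D(\tilde Y)\to D(\tilde X)$ commuting with $\sigma^*$. This is an instance of a general property of canonical covers ([BM2, Theorem 4.5], [Hu, Proposition 7.18]).
* (Torelli theorem.) If some Hodge isometry $H^2(\tilde Y,\mathbb Z)\to H^2(\tilde X,\mathbb Z)$ commutes with $\sigma^*$, then $Y\cong X$ [BPV, VIII.21.2].

We record two consequences of (B), as in [BM, §4]. The determinant of the universal bundle defines a birational map $J(a,b)\dashrightarrow J(b)$ over $C$, so
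$$J(a,b)\cong J(b).\tag{1}$$
In the same way, twisting by a divisor of fibre degree $\lambda$ gives $J(b)\cong J(b+\lambda)$. Dualising gives $J(b)\cong J(-b)$, and $x\mapsto\mathcal O_F(x)$ gives $X\cong J(1)$. The only units modulo $1,2,3,4$ or $6$ are $\pm1$. Hence
$$J(a,b)\cong X\quad\text{if }\lambda\in\{1,2,3,4,6\}.\tag{2}$$

## 3. Supports

Fix an equivalence $\Phi\colon D(Y)\to D(X)$ with kernel $P$, where $X$ is a surface. Put $P_y=\Phi(\mathcal O_y)$. Both adjoints of $\Phi$ are inverse to it, so (A) gives $\dim Y=2$ and
$$P\otimes\omega_X\cong P\otimes\omega_Y.\tag{3}$$
Thus $\Phi(-\otimes\omega_Y)\cong\Phi(-)\otimes\omega_X$. It follows that $\omega_X$ and $\omega_Y$ have the same order. It also follows that $P_y$ and its cohomology sheaves are invariant under $\otimes\,\omega_X$.

A point lies in the support of a complex exactly when the derived fibre there is non-zero. So supports commute with derived restriction, and $\operatorname{Supp}(E^\vee\otimes E')=\operatorname{Supp}E\cap\operatorname{Supp}E'$. In particular, the fibres of the reduced closed subset $Z=\operatorname{Supp}P\subset Y\times X$ are
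$$Z_y=\operatorname{Supp}\Phi(\mathcal O_y)\subset X,\qquad Z^x=\operatorname{Supp}\Phi^{-1}(\mathcal O_x)\subset Y.$$
A complex splits according to the connected components of its support. These objects have endomorphism ring $\mathbb C$, so all $Z_y$ and $Z^x$ are non-empty and connected.

The first lemma is standard; compare [Ka, §2] and [BM, Lemma 2.9].

**Lemma 1.**

(a) *Let $E\in D(V)$ satisfy $E\otimes L\cong E$ for a line bundle $L$. If $\nu\colon W\to V$ is a morphism of varieties with image in $\operatorname{Supp}E$, then $\nu^*L$ has finite order.*

(b) *The cohomology sheaves $\mathcal H^i$ of $P_y$ satisfy $\sum_i\dim\operatorname{Ext}^1(\mathcal H^i,\mathcal H^i)\le2$.*

*Proof.* (a) The irreducible set $\nu(W)$ lies in the support of one cohomology sheaf $\mathcal H$ of $E$. So $\nu^*\mathcal H$ has positive rank. Take determinants in $\nu^*\mathcal H\otimes\nu^*L\cong\nu^*\mathcal H$.

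(b) The spectral sequence
$$E_2^{p,q}=\bigoplus_i\operatorname{Ext}^p(\mathcal H^i,\mathcal H^{i+q})\Longrightarrow\operatorname{Ext}^{p+q}(P_y,P_y)$$
is concentrated in $0\le p\le2$, so $E_2^{1,0}$ survives. Moreover $\operatorname{Ext}^1(P_y,P_y)=\operatorname{Ext}^1(\mathcal O_y,\mathcal O_y)=\mathbb C^2$. ∎

The next lemma is the observation that replaces the case analysis.

**Lemma 2.** *If $y\ne y'$, then $Z_y\cap Z_{y'}$ has no isolated point.*

*Proof.* The complex $P_y^\vee\otimes P_{y'}$ has support $Z_y\cap Z_{y'}$. Its hypercohomology is $\operatorname{Ext}^*(\mathcal O_y,\mathcal O_{y'})=0$. An isolated point of the support would give a non-zero direct summand $E$ supported at that point. But then $\mathbb H^i(X,E)=H^0(X,\mathcal H^i(E))\neq0$ for some $i$. ∎

**Lemma 3** (compare [Ka, §3]). *If some $Z_y$ or some $Z^x$ is a point, then $Y\cong X$.*

*Proof.* By symmetry, suppose some $Z_y$ is a point. By semicontinuity of fibre dimension and connectedness, $Z\to Y$ is bijective over a dense open set. Over that set $Z$ is therefore the graph of a morphism $f$ to $X$. By Lemma 2, $f$ is injective, hence birational.

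Resolve $f$ by birational morphisms $p\colon W\to Y$ and $q\colon W\to X$, with $W$ a smooth surface of least possible Picard number. Then no $(-1)$-curve is contracted by both $p$ and $q$. The image of $W$ in $Y\times X$ lies in $Z$. So (3) and Lemma 1(a) show that $p^*K_Y$ and $q^*K_X$ are numerically equivalent.

If $p$ is not an isomorphism, it contracts a $(-1)$-curve $\Gamma$. The divisor $K_W-q^*K_X$ is effective and $q$-exceptional, so it does not contain $\Gamma$. Hence
$$-1=K_W\cdot\Gamma\ \ge\ q^*K_X\cdot\Gamma=p^*K_Y\cdot\Gamma=0,$$
which is absurd. Thus $p$ is an isomorphism, and by symmetry so is $q$. ∎

## 4. Equivalences that send points to torsion complexes

**Proposition 4.** *Suppose that $Z_y\ne X$ and $Z^x\ne Y$ for all $y$ and $x$. Then either $Y\cong X$, or $Y\cong J_{X/C}(b)$ for an elliptic fibration $X\to C$ and some $b$ coprime to $\lambda$.*

*Proof.* By Lemma 3, we may assume that all $Z_y$ and $Z^x$ are connected curves, possibly singular or reducible.

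*Step 1: there is a fibration contracting every $Z_y$.* The set $Z$ has dimension three. Let $\Delta\subset Y\times X$ be the divisor formed by its three-dimensional components. It contains no $Y\times\{x\}$, so it is a flat family of divisors on $Y$. It therefore defines a morphism
$$\theta\colon X\to\operatorname{Hilb}(Y),\qquad x\mapsto\Delta|_{Y\times\{x\}}.$$
This morphism is not constant, since otherwise $\Delta$ would contain some $\{y\}\times X$.

Fix $y_0\in Y$. Choose points $x_1,\dots,x_m$, one on each component of $Z_{y_0}$, and let $S=\bigcup_jZ^{x_j}$, a curve in $Y$. If $y\notin S$, then $Z_y$ contains no $x_j$. So $Z_y\cap Z_{y_0}$ is finite, and by Lemma 2 it is empty. In other words,
$$Z^x\subset S\quad\text{for all }x\in Z_{y_0}.$$
Only countably many divisors are supported on $S$. Hence the connected closed set $\theta(Z_{y_0})$ is a point.

The curves $Z_y$ cover $X$, so $\theta(X)$ is a curve. Stein factorisation gives a morphism $\pi\colon X\to C$ onto a smooth curve, with connected fibres, which contracts every $Z_y$.

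*Step 2: $\pi$ is an elliptic fibration.* Let $F$ be an irreducible component of a fibre. Choose $x\in F$ lying on no other component of that fibre, and choose $y\in Z^x$. The curve $Z_y$ passes through $x$ and lies in the fibre, so it contains $F$. Lemma 1(a), applied to the normalisation of $F$, gives $K_X\cdot F=0$. Thus no fibre contains a $(-1)$-curve, and smooth fibres have genus one.

*Step 3: identifying $Y$* (as in [BM, Proposition 4.4]). Take $F$ in Step 2 to be a smooth fibre, so that $Z_y=F$. A non-zero cohomology sheaf $\mathcal H$ of $P_y$ has $\chi(\mathcal H,\mathcal H)=-c_1(\mathcal H)^2=0$. Since $\mathcal H\otimes\omega_X\cong\mathcal H$, Serre duality gives
$$\dim\operatorname{Ext}^1(\mathcal H,\mathcal H)=2\dim\operatorname{Hom}(\mathcal H,\mathcal H)\ge2.$$
By Lemma 1(b), after shifting $\Phi$ we may assume that $P_y$ is a sheaf.

This sheaf is simple. A local parameter of $C$ at $\pi(F)$ acts on it nilpotently, hence by zero. So $P_y$ is a simple sheaf on the elliptic curve $F$ with full support. It is therefore a stable bundle on $F$, say of rank $a$ and degree $b$. With $Q=\Phi(\mathcal O_Y)$, Riemann–Roch on $F$ gives
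$$1=\chi(\mathcal O_Y,\mathcal O_y)=\chi(Q,P_y)=b\operatorname{rk}Q-a\,(c_1(Q)\cdot F).$$
Hence $\gcd(b,a\lambda)=1$.

With $\Psi$ as in (B), the equivalence $\Psi^{-1}\Phi$ sends $\mathcal O_y$ to some $\mathcal O_z$. Lemma 3 and (1) give $Y\cong J(a,b)\cong J(b)$. ∎

**Proof of the Theorem when $\omega_X$ has infinite order.** In this case $\omega_Y$ also has infinite order. By Lemma 1(a), no $Z_y$ equals $X$ and no $Z^x$ equals $Y$. Apply Proposition 4. ∎

From now on $\omega_X$ has finite order. The Euler numbers of $X$ and $Y$ agree because $\Phi^H$ preserves parity. The orders of their canonical bundles also agree. So $X$ and $Y$ belong to the same one of the four classes in (C).

## 5. Bielliptic surfaces

Let $X$ and $Y$ be bielliptic. We prove that $Y\cong X$. As in [BM], the plan is to make the rank of the kernel zero using a transform from (B).

### The two fibrations

In the notation of (C), consider
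$$\pi_1\colon X\to B/G,\qquad\pi_2\colon X\to A/G,$$
with general fibres $F_1,F_2$ and invariants $\lambda_1,\lambda_2$. The lattice $\operatorname{Num}(X)=H^2(X,\mathbb Z)/\text{torsion}$ is even, unimodular and indefinite of rank two, so it is $U$. By unimodularity, the classes $f_i=F_i/\lambda_i$ are integral and primitive. They span the two isotropic lines, so they form a basis with $f_1\cdot f_2=1$. Since a fibre class is isotropic, $X$ has no other elliptic fibration.

We check the known values [Se]
$$\lambda_1=n,\qquad\lambda_2=k.\tag{4}$$
We have $\lambda_1\lambda_2=F_1\cdot F_2=nk$. A fixed point of $g$ on $B$ gives a fibre of $\pi_1$ whose multiplicity is divisible by $n$. So $n\mid\lambda_1$, and therefore $\lambda_2\mid k$.

As $k$ is $1$ or prime, it remains to show that $\lambda_2=1$ forces $k=1$. If $\lambda_2=1$, then $\pi_2$ has a section, by Riemann–Roch on the generic fibre. A section is a $G$-equivariant morphism $A\to B$. Its derivative is constant, and must vanish because $g$ acts as a translation on $A$ but not on $B$. So $G$ fixes a point of $B$, and $k=1$.

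By (2) and (4), every surface $J(a,b)$ attached to $X$ is isomorphic to $X$.

### Kernels of rank zero

Let $r=\operatorname{rk}P$, which is also the rank of every $P_y$. Suppose first that $r=0$.

Suppose a cohomology sheaf $\mathcal H$ of $P_y$ has positive rank. There is a trace map $\mathcal End(\mathcal H)\to\mathcal O_X$: it is defined where $\mathcal H/\text{torsion}$ is locally free, and it extends over the remaining finite set. The identity has non-zero trace, so $\mathcal O_X$ is a direct summand of $\mathcal End(\mathcal H)$.

The sheaf $\mathcal End(\mathcal H)$ is invariant under $\otimes\,\omega_X$, so $\omega_X$ is also a summand. Since $\omega_X\not\cong\mathcal O_X$, the Krull–Schmidt theorem shows that $\mathcal O_X\oplus\omega_X$ is a summand. Hence
$$\dim\operatorname{Ext}^1(\mathcal H,\mathcal H)\ge h^1(\mathcal End(\mathcal H))\ge h^1(\mathcal O_X)+h^1(\omega_X)=2.$$

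By Lemma 1(b), at most one cohomology sheaf of $P_y$ has positive rank. The alternating sum of the ranks is zero, so none does. Thus $Z_y\ne X$ for all $y$. The kernel of $\Phi^{-1}$ also has rank zero, so likewise $Z^x\ne Y$ for all $x$. Proposition 4 gives $Y\cong X$.

### Reduction to rank zero

If $r\ne0$, shift $\Phi$ so that $r>0$. Taking determinants in $P_y\otimes\omega_X\cong P_y$ gives
$$n\mid r.$$
(In [BM] and [To], this divisibility is obtained from the canonical cover.)

Write $\mu_i=(c_1(P_y)\cdot f_i)/r=b_i/m_i$ in lowest terms, with $m_i>0$. By Riemann–Roch, $0=\chi(P_y,P_y)=2r\operatorname{ch}_2(P_y)-c_1(P_y)^2$. Hence
$$\operatorname{ch}(P_y)=r\,(1,\ \mu_2f_1+\mu_1f_2,\ \mu_1\mu_2)\ \in\ \mathbb Z\oplus\operatorname{Num}(X)\oplus\mathbb Z.$$
This vector is primitive, because $\chi(\Phi(\mathcal O_Y),P_y)=1$. The vector $m_1m_2\,(1,\mu_2f_1+\mu_1f_2,\mu_1\mu_2)$ is integral, so $r\mid m_1m_2$. Therefore $n\mid m_1m_2$.

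It follows that $\lambda_i\mid m_i$ for at least one $i$. Indeed, suppose $k\nmid m_2$. By the list in (C), $k$ is then prime and $n$ is a power of $k$, so $n\mid m_1$.

For this $i$, put $a=m_i/\lambda_i$ and $b=b_i$. Then $\gcd(b,a\lambda_i)=1$, so (B) applied to $\pi_i$ gives an equivalence $\Psi\colon D(J(a,b))\to D(X)$. Choose $z$ such that $\Psi(\mathcal O_z)$ is a bundle on a smooth fibre. Then
$$\operatorname{rk}\Psi^{-1}(P_y)=\chi(P_y,\Psi(\mathcal O_z))=rb-a\,(c_1(P_y)\cdot F_i)=r(b_i-m_i\mu_i)=0.$$
So $\Psi^{-1}\Phi$ has a kernel of rank zero. Since $J(a,b)\cong X$, the previous case gives $Y\cong X$. ∎

## 6. K3 and abelian surfaces

This case is due to Mukai and Orlov. We include the argument, checking integrality by the familiar method of topological K-theory.

Let $\tilde H(X)=H^0\oplus H^2\oplus H^4$ be the even integral cohomology, with the Mukai pairing
$$\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's.$$
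Declare $H^0$ and $H^4$ to be of type $(1,1)$. By (A), $\Phi^H$ gives a Hodge isometry $\tilde H(Y)_{\mathbb Q}\to\tilde H(X)_{\mathbb Q}$.

On both surfaces the intersection form is even. So the Chern character $(r,c_1,c_1^2/2-c_2)$ of every topological K-class is integral. These characters fill out $\tilde H$, since those of topological line bundles and of a point generate it. Also $\sqrt{\operatorname{td}}$, which is $(1,0,1)$ or $(1,0,0)$, is a unit of the ring $\tilde H$.

Thus any $\alpha\in\tilde H(Y)$ equals $\operatorname{ch}(\xi)\sqrt{\operatorname{td}_Y}$ for some topological K-class $\xi$. The topological Riemann–Roch formula [AH] gives
$$\Phi^H(\alpha)=\operatorname{ch}\big(\mathrm{pr}_{X!}([P]\cdot\mathrm{pr}_Y^*\xi)\big)\sqrt{\operatorname{td}_X}\ \in\ \tilde H(X).$$
The same holds for $\Phi^{-1}$. So $\Phi^H$ restricts to a Hodge isometry $\tilde H(Y)\to\tilde H(X)$.

The transcendental lattice is the orthogonal complement of the integral $(1,1)$-classes in $\tilde H$. Hence the transcendental lattices of $X$ and $Y$ are Hodge isometric. ∎

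## 7. Enriques surfaces

Let $X$ and $Y$ be Enriques surfaces. By (D) and §6, there is a Hodge isometry $\phi\colon\tilde H(\tilde Y)\to\tilde H(\tilde X)$ commuting with $\sigma^*$.

Put $w=(0,0,1)$. It suffices to modify $\phi$ so that $\phi(w)=w$. Then $\phi$ induces an equivariant Hodge isometry between the lattices $w^\perp/\mathbb Zw=H^2$, and the Torelli theorem gives $Y\cong X$. We do this by lowering the rank with twists and a reflection. This device is familiar from the study of moduli of sheaves on Enriques surfaces [Yo], [Ha].

Write invariant vectors of $\tilde H(\tilde X)$ as $(r,\delta,s)$ with $\delta\in M$. In this section a dot denotes the unimodular form on $M$, so
$$\langle(r,\delta,s),(r',\delta',s')\rangle=2\,\delta\cdot\delta'-rs'-r's.$$
The lattice $M$ is spanned by isotropic vectors. Indeed, take the standard isotropic basis $e,e'$ of $U$, together with the vectors $m+e-\tfrac12(m\cdot m)e'$ for $m\in E_8(-1)$.

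Consider the group generated by the following equivariant Hodge isometries of $\tilde H(\tilde X)$:

* the map $-1$;
* the *swap* of $H^0$ and $H^4$;
* the *twists*, given by multiplication by $\exp(\ell)$ for $\ell\in M$.

On invariant vectors, the twist by $\ell$ is
$$(r,\delta,s)\mapsto(r,\ \delta+r\ell,\ s+2\,\delta\cdot\ell+r\,\ell\cdot\ell).$$

The vector $\phi(w)$ is invariant and isotropic, and it pairs to $1$ with the invariant vector $\phi(-1,0,0)$. Every vector $(r,\delta,s)$ in its orbit is therefore invariant and isotropic, and pairs to $1$ with some invariant vector. In particular it is primitive, and *$r$ and $s$ are not both even*. Using the swap and $-1$, we see that the orbit contains vectors with $r>0$. Choose one with $r>0$ as small as possible.

We claim that $r\mid\delta\cdot f$ for every primitive isotropic $f\in M$. Suppose not, and put $t=\delta\cdot f$. By unimodularity there is $\ell\in M$ with $\ell\cdot f=1$. Twisting by $\ell$ adds $r$ to $t$, so we may assume
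$$0<|t|\le r/2.$$
Twisting by $f$ fixes $r$ and $t$ and adds $2t$ to $s$, so we may also assume
$$0<s\le2|t|\le r.$$
The swap and the minimality of $r$ give $s\ge r$. Hence $r=s=2|t|$, so $r$ and $s$ are both even. This contradiction proves the claim.

Since $M$ is unimodular and spanned by isotropic vectors, the claim gives $\delta\in rM$. Twisting by $-\delta/r$ produces a vector $(r,0,s')$. It is isotropic and primitive, so it equals $(1,0,0)$. The swap sends it to $w$.

Composing $\phi$ with these isometries gives $\phi(w)=w$, and hence $Y\cong X$. This completes the proof of the Theorem. ∎
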